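# Which semi-Markovian causal diagrams imply inequality constraints?

Claude

*Autonomous unpublished manuscript*

## Abstract

A causal diagram with unmeasured confounders can restrict the observed distribution through inequalities as well as conditional independences. Henson, Lal and Pusey gave a graphical condition under which the independences are the only restrictions, and conjectured that it is also necessary. We prove this conjecture for discrete variables in all semi-Markovian diagrams, in which each confounder affects two observed variables, and we give a polynomial time algorithm for the condition. This also determines exactly which semi-Markovian diagrams are untestable. We further prove the conjecture for all diagrams with at most four observed variables, settling three cases left open by a computer classification. We illustrate the results with front-door designs that have two outcomes.

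## 1 Introduction

Causal conclusions from imperfect experiments and observational studies rest on an assumed diagram, so it matters whether data could ever contradict that diagram. When all variables are measured, its only implications are conditional independences. With unmeasured confounding there can be others. The diagram of a trial with noncompliance implies no independence, yet it can be refuted by the instrumental inequality (Pearl, 1995). The front-door diagram also implies no independence, and it cannot be refuted at all.

Several methods find the constraints of a given diagram. Evans (2018) characterizes the equality constraints, Wolfe et al. (2019) derive inequalities by inflation, and Sachs et al. (2026) derive complete lists of constraints for a class of models. Less is known about which diagrams imply inequalities in the first place. Henson, Lal and Pusey (2014) gave a sufficient condition for independences to be the only constraints, now called the HLP criterion. Its necessity is known as the HLP conjecture. Their work and that of Pienaar (2017) confirm it for diagrams with at most six nodes, counting unmeasured ones. Khanna et al. (2024) confirm it for all but three of the 2809 diagrams with four observed variables.

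We use response functions, as in the literature on causal bounds. Gabriel et al. (2020), building on Balke and Pearl (1994), write the probabilities in a selected stratum as linear functions of a distribution of response functions. Where an independence assumption makes the problem nonlinear, they partition by the selection indicator and use the assumption to carry information from one stratum to the other. Two of our derivations involve a similar partition, but bound observed probabilities instead of causal effects.

We prove the HLP conjecture for semi-Markovian diagrams of any size, and for arbitrary diagrams with at most four observed variables. The proof reduces the problem to configurations of at most five variables. It requires two new constraints, which arise in our motivating example of a treatment that acts on two successive outcomes through mediators.

Section 2 gives notation, settings and the earlier results that we use. Section 3 describes the methods, and Section 4 states the results. Section 5 refines them, Section 6 treats the example, and Section 7 discusses limitations. All derivations are in the supplementary materials that follow the references.

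## 2 Preliminaries

### 2.1 Notation

A *diagram* $G$ consists of a directed acyclic graph on a finite set $V$ of observed variables, together with unmeasured *confounders*. A confounder has no parents and has at least two children in $V$. Allowing unmeasured variables to have parents gives no further models (Evans, 2016). The diagram is *semi-Markovian* if every confounder has exactly two children. We reserve the term DAG for diagrams without confounders.

Two observed variables are *spouses*, written $a\leftrightarrow b$, if they share a confounder. They are *adjacent*, or *neighbours*, if they are spouses or one is a parent of the other. A parent may also be a spouse.

Each observed variable also has its own error term. The confounders and error terms are the *sources*, and a variable *reads* its error term and its confounders. The model $M(G)$ consists of all distributions, on all finite state spaces, that arise when the sources are independent and each $X_v$ is a function of its parents and the sources it reads. The sources may be taken to be finite (Rosset et al., 2018), and we give each of their values positive probability. We write $p\{\cdot\}$ for probability.

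Let $I(G)$ be the set of distributions on finite state spaces that satisfy the conditional independences given by d-separation in $G$. Then $M(G)\subseteq I(G)$, with equality for a DAG. We call $G$ *untestable* if $M(G)$ contains every distribution.

### 2.2 Settings

Table 1 lists five semi-Markovian diagrams. Diagram (a) is a trial with assignment $R$, treatment $A$ and outcome $C$. Diagram (b) is the front-door design with mediator $B$. Diagrams (c) and (d) add a later outcome $D$, and (e) adds a second mediator $E$. None of the five implies a conditional independence.

**Table 1.** Example diagrams. Each confounded pair has its own confounder.

| | Directed edges | Confounded pairs |
|---|---|---|
| (a) | $R\to A\to C$ | $AC$ |
| (b) | $A\to B\to C$ | $AC$ |
| (c) | $A\to B\to C\to D$, $B\to D$ | all except $AB$ |
| (d) | as in (c) | all |
| (e) | as in (c), and $A\to E\to C$, $E\to D$ | all |

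### 2.3 Previous criteria

Henson, Lal and Pusey (2014) consider four operations:

1. Delete an edge.
2. Delete an isolated unmeasured node.
3. Add $a\to b$ if a directed path leads from $a$ to $b$ through unmeasured nodes only.
4. Add $a\to b$ if every parent of $a$ is a parent of $b$ and at least one of them is unmeasured.

They show that no operation enlarges the model. A diagram satisfies the *HLP criterion* if the operations can turn it into a DAG $H$ on $V$ all of whose d-separations hold in $G$. In that case
$$M(H)\subseteq M(G)\subseteq I(G)\subseteq I(H)=M(H).\tag{1}$$

We also use the following published facts.

**(F1)** For discrete variables, $M(G)$ is the model of a DAG on $V$ if and only if it is described by finitely many equality constraints (Evans, 2023, Theorem 1.1). In particular, $M(G)=I(G)$ implies that $M(G)=M(H)$ for some DAG $H$.

**(F2)** A conditional independence holds throughout $M(G)$ if and only if it is a d-separation (Meek, 1995). Two DAGs have the same model if and only if they have the same adjacencies and the same colliders $a\to b\leftarrow c$ with $a,c$ nonadjacent (Verma and Pearl, 1990). If the parents of $v$ in a DAG are exactly $r$ and the parents of $r$, reversing $r\to v$ gives a DAG with the same model (Chickering, 1995).

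**(F3)** The maximal ancestral graph of $G$ has the same separations as $G$ and contains its directed edges between observed variables (Richardson and Spirtes, 2002). It is Markov equivalent to a maximal ancestral graph that keeps all its directed edges, has no undirected edges, and has only those bidirected edges that occur in every member of the equivalence class (Zhang and Spirtes, 2005, Proposition 2). Hence, if some DAG on $V$ has the same d-separations as $G$, one such DAG contains every directed edge of $G$ between observed variables.

## 3 Methods

### 3.1 Response functions and partitioning

Suppose that $A$ has no observed parents. Collect the sources that it does not read into one variable $\lambda$. Each value of $\lambda$ fixes a response function for every other variable, and the observed probabilities are linear in the distribution of $\lambda$. Since $A$ does not read $\lambda$, one equation for $A$ must work with all these response functions.

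We then partition according to whether an outcome $C$ records $A$ or takes a default value. Where $C$ records $A$, the confounder of $A$ and $C$ must determine $A$. Where it does not, a second outcome that equals $A$ must obtain it from a different confounder. Independence of the two confounders limits how often both requirements can be met.

### 3.2 Restriction

For $T\subseteq V$, let $G_T$ be the diagram obtained by deleting the observed variables outside $T$. A distribution on $T$ belongs to $M(G_T)$ exactly when its extension by constants belongs to $M(G)$. To see this, substitute the constants into the structural equations, or conversely add constant equations. Therefore
$$M(G)\subseteq M(H)\quad\Longrightarrow\quad M(G_T)\subseteq M(H_T).\tag{2}$$
This lets a small configuration refute the equality of two large models.

## 4 Novel criteria and constraints

### 4.1 Diagrams without inequality constraints

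Call an ordering of $V$ *admissible* if every variable $v$ satisfies two conditions.

- **(O1)** The later neighbours of $v$ that are not its children, if there are any, are all children of a single confounder of $v$.
- **(O2)** In $G$, the earlier neighbours of $v$ d-separate it from all other earlier variables.

The ordering need not follow the directed edges. In a semi-Markovian diagram, (O1) says that every later neighbour is a child, except possibly for one spouse.

**Result 1:**
For a semi-Markovian diagram $G$, the following are equivalent.

- (i) $M(G)=I(G)$.
- (ii) $M(G)=M(H)$ for some DAG $H$ on $V$.
- (iii) $G$ has an admissible ordering.
- (iv) $G$ satisfies the HLP criterion.

By (F1), a semi-Markovian diagram thus implies a nontrivial inequality constraint exactly when it has no admissible ordering.

**Result 2:**
Statements (i)–(iv) are also equivalent for every diagram with at most four observed variables, whatever the numbers of children of its confounders.

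The three diagrams left open by Khanna et al. (2024) fail the HLP criterion. By Result 2, each of them implies an inequality constraint.

### 4.2 Checking the criterion

**Result 3:**
A semi-Markovian diagram is untestable if and only if all its observed variables can be deleted, one at a time, by the following rule. Delete a variable that is a parent of all other remaining variables, except possibly for one of its spouses. When several variables qualify, the choice does not matter.

For the general criterion we use two passes.

1. Build an ordering from the end. Among the unplaced variables, choose one that has no unplaced child and is d-separated from its unplaced non-neighbours by its unplaced neighbours. Give it the last free position. Reject if there is none.
2. Build a second ordering from the start. Let $r$ be the first remaining variable in the ordering of pass 1. If at most one remaining neighbour of $r$ is not its child, take $r$ next. Otherwise take the first remaining spouse of $r$.

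Accept if the second ordering is admissible.

**Result 4:**
This algorithm accepts a semi-Markovian diagram if and only if (i)–(iv) hold. It runs in polynomial time and uses $O(|V|^2)$ d-separation queries.

### 4.3 Constraints for four and five variables

**Result 5:**
Let $\omega$ and $\lambda$ be independent finite random variables, and let $\beta$ and $\gamma$ be independent components of $\omega$. Suppose that
$$A=a(\omega),\quad B=g(A,\lambda),\quad C=c(B,\beta,\lambda),\quad D=d(B,C,\gamma,\lambda).\tag{3}$$
If $m=\min_x p\{B=0\mid A=x\}>1/2$, then
$$p\{B=1,C=A\}\le \max_x p\{A=x\}+\frac{4\,p\{B=0,\ (C,D)\ne(0,A)\}}{2m-1}.\tag{4}$$

Inequality (4) is violated when
$$A \text{ is uniform on }\{0,1,2\},\quad B\sim\text{Bernoulli}(2/5)\text{ independently},\quad C=AB,\quad D=A.\tag{5}$$
Here the left side is $2/5$ and the right side is $1/3$.

**Result 6:**
Let $A$ be uniform on $\{1,\dots,10^8\}$. Let $(B,C)$ equal $(0,0)$, $(1,0)$ or $(1,A)$ with probabilities $0.8$, $0.1$ and $0.1$, the choice being independent of $A$. This distribution has no representation by independent finite random variables $\alpha,\sigma,\beta,\gamma,\lambda$ in which
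$$\begin{gathered}A=a(\alpha,\sigma,\beta,\gamma),\qquad B=g(A,\alpha,\lambda),\qquad C=c(B,\beta,\lambda),\\ A=d(B,C,\gamma,\lambda),\qquad B=f(A,C,\sigma,\lambda).\end{gathered}\tag{6}$$

The last two equations describe further variables that reproduce $A$ and $B$.

## 5 Refinement and comparison

Once the independences are those of a DAG, the remaining obstructions are small.

**Result 7:**
Let $G$ be semi-Markovian and let $H$ be a DAG on $V$ with the same d-separations. Then $M(G)=M(H)$ if and only if $M(G_T)=M(H_T)$ whenever $|T|\le5$. The number five cannot be lowered.

Evans (2023) shows that a diagram without inequality constraints has the model of a DAG, but gives no graphical test for when this happens. Matching d-separations is not enough, as diagrams (a), (c) and (e) show. Results 1 and 7 supply the missing condition in the semi-Markovian case.

The strongest test in the classification of Khanna et al. (2024) looks for supports that a diagram cannot produce (Fraser, 2020). We use supports for some configurations. For the others we use Results 5 and 6, which depend on the sizes of the probabilities.

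## 6 Application to front-door designs

In diagram (b), the rule of Result 3 deletes $A$, $B$ and $C$ in turn, so the design is untestable. In (c) no variable qualifies. Equations (3) hold there, with $\omega$ the sources read by $A$, and with $\beta$ and $\gamma$ the confounders that $A$ shares with $C$ and $D$. Thus (4) is a testable implication of (c). It remains valid if $B$, $C$ and $D$ have a confounder common to all three.

Confounding between treatment and mediator removes this implication. In (d) the rule deletes $B$, $C$, $A$ and $D$, so the diagram is untestable.

A second mediator restores testability, although every pair in (e) is confounded. No variable qualifies for deletion. The distribution of Result 6, with $D=A$ and $E=B$, is incompatible with (e).

## 7 Discussion

For a semi-Markovian diagram, one can decide from the graph alone whether tests of conditional independence exhaust its implications. When they do, the admissible ordering gives a DAG with the same observed model, so the model can be fitted without latent variables.

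The results have limitations. They concern all finite state spaces together, and we do not determine which diagrams constrain binary variables. We have not tried to minimize the number of levels in Result 6. Finally, the proof uses the fact that a variable shares different, independent confounders with different spouses. We make no claim about diagrams with five or more observed variables in which some confounder has more than two children.

# Supplementary materials

## S1 Derivation of Result 5

For each $\gamma$, let $\hat A(\gamma)$ be a most likely value of $d(0,0,\gamma,\lambda)$ under the distribution of $\lambda$. Any other value has probability at most $1/2$.

Fix $\omega$ with $A=x\ne\hat A$. Since $A$ is independent of $\lambda$,
$$p\{B=0\mid\omega\}=p\{g(x,\lambda)=0\}=p\{B=0\mid A=x\}\ge m.$$
The event $B=0$, $(C,D)=(0,x)$ requires $d(0,0,\gamma,\lambda)=x$, so its conditional probability is at most $1/2$. Put $\eta=p\{A\ne\hat A\}$. Averaging over $\omega$ gives
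$$p\{B=0,\ (C,D)\ne(0,A)\}\ge(m-\tfrac12)\eta.$$

Now consider the stratum $B=1$. The variables $c(1,\beta,\lambda)$ and $\hat A(\gamma)$ are independent, so
$$p\{B=1,C=A\}\le\eta+p\{c(1,\beta,\lambda)=\hat A\}\le\eta+\max_xp\{\hat A=x\}\le2\eta+\max_xp\{A=x\}.$$
The last two displays give (4). ∎

## S2 Derivation of Result 6

Suppose that (6) holds. We may assume that all source values have positive probability and that each function takes values in the state space of its left side. Put $q=10^8$, $\Delta=2q^{-1/2}=0.0002$, $\rho=0.01$ and $\omega=(\alpha,\sigma,\beta,\gamma)$. For each value $l$ of $\lambda$, define
$$R_l=\{\omega: C\ne0\text{ when }\lambda=l\},\qquad Y_l=\{\beta:c(1,\beta,l)=0\},$$
$$L_l=\{x\in\{1,\dots,q\}:p\{g(x,\alpha,l)=1\}<\rho\}.$$
We use throughout that $B=0$ implies $C=0$, and that $C\ne0$ implies $B=1$ and $C=A$.

**Step 1: $R_l$ hardly depends on $l$.** For any functions $\phi$ and $\psi$, write $u_x=p\{\phi(\beta)=x\}$ and $w_x=p\{\psi(\gamma)=x\}$. By independence and the Cauchy–Schwarz inequality,
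$$p\{A=\phi(\beta)=\psi(\gamma)\}\le\sum_x\min(q^{-1},u_xw_x)\le q^{-1/2}\sum_x\sqrt{u_xw_x}\le q^{-1/2}.$$
On $R_l$ we have $A=c(1,\beta,l)$. Outside $R_{l'}$, $A$ equals $d(0,0,\gamma,l')$ or $d(1,0,\gamma,l')$. Hence, for all $l$ and $l'$,
$$p\{\omega\in R_l\setminus R_{l'}\}\le\Delta.\tag{S1}$$

**Step 2: $L_l$ is small.** If $\omega\in R_l$ and $A\in L_l$, then $c(1,\beta,l)\in L_l$ and $g(c(1,\beta,l),\alpha,l)=1$. Conditioning on $\beta$ shows that this has probability at most $\rho$. By (S1), $p\{\omega\in R_{l'},A\in L_l\}\le\rho+\Delta$ for every $l'$. Averaging over $l'$ turns the left side into $p\{C\ne0,A\in L_l\}=0.1\,p\{A\in L_l\}$. Thus, for every $l$,
$$p\{A\in L_l\}\le0.102.\tag{S2}$$

**Step 3: three exhaustive events.** Since $p\{B=1,C=0\}=0.1$, there is a value $l^*$ with $p\{\beta\in Y_{l^*}\}\ge0.1$. Let $p^*$ denote probability conditional on $\beta\in Y_{l^*}$. Put $x_0=d(0,0,\gamma,\lambda)$ and consider
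$$E_1=\{x_0\in L_\lambda\},\quad E_2=\{x_0\notin L_\lambda,\ \beta\notin Y_\lambda\},\quad E_3=\{x_0\notin L_\lambda,\ \beta\in Y_\lambda\}.$$
These events depend only on $(\beta,\gamma,\lambda)$, and one of them always occurs. Also, for every configuration of the sources,
$$g(x_0,\alpha,\lambda)=1\quad\Longrightarrow\quad B=1.\tag{S3}$$
Indeed, $B=0$ would give $A=x_0$ and then $B=g(x_0,\alpha,\lambda)=1$.

*The event $E_1$.* It does not involve $\beta$, and $A=x_0$ whenever $B=0$. By (S2) and the independence of $A$ and $\lambda$,
$$p^*\{E_1\}=p\{E_1\}\le p\{B=1\}+p\{A\in L_\lambda\}\le0.302.$$

*The event $E_2$.* Fix $\lambda=l$ and $(\beta,\gamma)$ such that $E_2$ occurs and $\beta\in Y_{l^*}$. The values of $\alpha$ with $g(x_0,\alpha,l)=1$ have probability at least $\rho$. For those values and any $\sigma$, (S3) and $\beta\notin Y_l$ give $\omega\in R_l$. On the other hand, $\beta\in Y_{l^*}$ gives $\omega\notin R_{l^*}$. So (S1) yields $0.1\,\rho\,p^*\{E_2\mid\lambda=l\}\le\Delta$, and therefore $p^*\{E_2\}\le0.2$.

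*The event $E_3$.* Say that $l$ *forces* $x$ if $f(x,0,\sigma,l)=1$ for every $\sigma$. In that case $A=x$ and $\lambda=l$ together imply $B=1$. Hence, for each fixed $x$,
$$p\{\lambda\text{ forces }x\}\le p\{B=1\mid A=x\}=0.2.$$
Let $N(\beta,\gamma)$ be the set of values of $a(\alpha,\sigma,\beta,\gamma)$ as $\alpha$ and $\sigma$ vary. It has at most two elements, because $B$ is binary and $A=d(B,c(B,\beta,l),\gamma,l)$ for any fixed $l$.

On $E_3$, choose $\alpha$ with $g(x_0,\alpha,\lambda)=1$. By (S3), every $\sigma$ then gives $(B,C)=(1,0)$ and $A=d(1,0,\gamma,\lambda)$. This value does not depend on $\sigma$, so $\lambda$ forces it, and it lies in $N(\beta,\gamma)$. Under $p^*$, the variable $\lambda$ keeps its distribution and is independent of $(\beta,\gamma)$. Thus $p^*\{E_3\}\le2\times0.2=0.4$.

The three probabilities sum to at most $0.902$, a contradiction. ∎

## S3 Two lemmas

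The *leaders* of two different joint outcomes are the variables at which they differ and that have no parent at which they differ. If changing one source turns one outcome into the other, every leader must read that source.

The first lemma extends the known incompatibility of the W distribution with the triangle diagram (Wolfe et al., 2019).

**Lemma 1.** Take three distinct joint outcomes, numbered 1, 2 and 3. Let $K_i$ be the set of leaders of the two outcomes other than $i$. Suppose that for $i\ne j$ no source is read by all members of $K_i\cup K_j$. Then no distribution in the model has exactly these outcomes as its support.

*Proof.* Suppose that one does. Put a source in group $i$ if all members of $K_i$ read it. This happens for at most one $i$. Put the remaining sources in group 1. Changing a source in group $i$ can only interchange the two outcomes other than $i$. So whether outcome $i$ occurs does not depend on the value $u_i$ of group $i$.

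Let $(u_1,u_2,u_3)$, $(u_1',u_2',u_3')$ and $(u_1'',u_2'',u_3'')$ give outcomes 1, 2 and 3. Consider the outcome at $(u_1'',u_2,u_3')$.

- If it is 1, then $(u_1',u_2,u_3')$ gives both 1 and 2.
- If it is 2, then $(u_1'',u_2'',u_3')$ gives both 2 and 3.
- If it is 3, then $(u_1'',u_2,u_3)$ gives both 3 and 1.

Each case is impossible. ∎

Say that a DAG $H$ on $V$ *matches* $G$ if it has the same d-separations and $M(G_T)=M(H_T)$ whenever $|T|\le5$. By (2) and (F2), $H$ matches $G$ if $M(G)=M(H)$. For the same reasons, matching is preserved when $H$ is replaced by a DAG with the same model. From now on, parent, child and spouse refer to $G$ unless $H$ is named.

**Lemma 2.** If $H$ matches $G$, they have the same adjacencies. Moreover, the following hold for nonadjacent $a$ and $c$.

1. If each of $a,c$ is a parent or spouse of $b$, then $H$ contains $a\to b\leftarrow c$.
2. If $H$ contains $a\to b\leftarrow c$, then $b$ is not a parent of $a$ or $c$ in $G$.

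*Proof.* A diagram on two variables can make both equal to one fair bit exactly when they are adjacent. This proves the first claim. Now let $T=\{a,b,c\}$.

In case 1, $G_T$ can generate independent fair bits $X_a,X_c$ with $X_b=X_a+X_c \bmod 2$. Each bit reaches $b$ along the directed edge or is taken from the shared confounder. Every other orientation of $H_T$ would make $X_a$ and $X_c$ independent given $X_b$.

In case 2, suppose that $b$ is a parent of $c$, say. Then $G_T$ can make $X_a=X_b$ a fair bit and let $X_c$ copy it. This contradicts the independence of $X_a$ and $X_c$ in $H_T$. ∎

## S4 Derivation of Result 1

By (1), (iv) implies (i). By (F1), (i) implies (ii). It remains to show that (iii) implies (iv) and that (ii) implies (iii).

### S4.1 An admissible ordering gives the HLP criterion

Let $H$ have the adjacencies of $G$, directed from earlier to later variables. By (O2), $M(G)\subseteq M(H)$. By (F2), every d-separation of $H$ therefore holds in $G$.

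Let $y$ be a later neighbour of $v$ that is not its child, and let $t$ be an earlier neighbour of $v$. We claim that $t$ and $y$ are adjacent. By (O1), $y$ is a spouse of $v$, and $t$ is a parent or spouse of $v$. If $t$ and $y$ were nonadjacent, the resulting path with collider $v$ would be open given the earlier neighbours of $y$, since these include $v$. This contradicts (O2).

Delete the directed edges between observed variables that point backwards, and process the variables in order. When $v$ is reached, all edges of $H$ out of earlier variables are present. If some edge $v\to y$ of $H$ is missing, delete all confounder edges into $v$ except the one given by (O1). By the claim, all parents of $v$, including that confounder, are now parents of $y$. Operation 4 thus adds every missing edge $v\to y$. Then delete the confounder edges that still enter $v$.

At the end all confounders are isolated, and deleting them leaves $H$.

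### S4.2 A matching DAG gives an admissible ordering

We assume only that some DAG matches $G$, which is weaker than (ii). We maintain a matching DAG $H$, a topological ordering of $H$, and a final segment $S$ of that ordering, such that:

- every variable before $S$ satisfies (O1);
- every directed edge of $G$ within $S$ points forwards.

By (F3) we can start with $S=V$. We show how to shorten $S$ by one variable. Reordering $S$ does not affect (O1) for variables before it. When $S$ is empty the ordering is admissible, since (O2) holds in $H$ and hence in $G$.

Let $r$ be the first variable of $S$. If it satisfies (O1), remove it from $S$. Assume that it does not. The argument below uses the semi-Markovian assumption only through the following property:
$$\text{each confounder of } r \text{ has at most one other child in } S.\tag{S4}$$

As $r$ has no parent in $S$, each neighbour in $S$ that is not its child is its spouse. Since (O1) fails, there are two such variables, $y$ before $z$. Let $v$ be the first spouse of $r$ in $S$. Possibly $v=y$, but $v\ne z$.

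Any two spouses of $r$ in $S$ are adjacent, since otherwise Lemma 2 would place them before $r$. So $H$ contains $r\to v$, $r\to y$ and $r\to z$, and also $v\to y$ if $v\ne y$.

**Claim.** Every neighbour $s\ne r$ of $v$ either lies in $S$ and is a child of $v$, or lies before $S$ and is adjacent to $r$.

Suppose that $s$ is an exception, and put $T=\{r,v,y,z,s\}$. If $s\notin S$, it is not adjacent to $r$. So by (S4), no source in $G_T$ is read by $r$ and two other variables. In each of four cases we give a distribution in $M(H_T)$ that is not in $M(G_T)$.

In $G_T$, write $\beta$ and $\gamma$ for the sources that $r$ shares with $y$ and with $z$. Write $\lambda$ for all sources that $r$ does not read. Let $0$ be the outcome with all variables zero, and let $1_J$ be the outcome equal to one on $J$ and zero elsewhere.

*Case 1: $s$ precedes $v$.* Then $s$ is neither a parent nor a spouse of $r$. This follows from nonadjacency if $s\notin S$, and from the choice of $r$ and $v$ if $s\in S$.

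Also, no $t\in\{v,y,z\}$ is a parent of $s$. If $s\in S$, that edge would point backwards. If $s\notin S$, then $H$ contains $s\to t\leftarrow r$, and Lemma 2 applies.

Take $(A,B,C,D)$ from (5). Set $X_r=A$, $X_s=B$, $X_y=C$ and $X_z=D$, and set $X_v=B$ if $v\ne y$. The DAG $H_T$ generates this distribution by passing $B$ from $s$ to $y$, through $v$ if $v\ne y$, and passing $A$ from $r$ to $y$ and $z$.

In $G_T$, the variable $r$ has no parent. The only possible parent of $s$ is $r$, and $s$ shares no source with $r$. Every parent of $y$ equals $B$, and every parent of $z$ equals $B$ or $C$. A representation in $G_T$ would therefore satisfy (3), contradicting Result 5.

In the remaining cases $s$ follows $v$. Then $s\in S$, the DAG $H$ contains $v\to s$, and neither of $v,s$ is a parent of the other.

*Case 2: $v\ne y$ and $s\notin\{y,z\}$.* Take $(A,B,C)$ from Result 6. Set $X_r=X_z=A$, $X_v=X_s=B$ and $X_y=C$. Since $A$ and $B$ are independent, $H_T$ generates this distribution using $r\to y\leftarrow v$, $r\to z$ and $v\to s$.

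In $G_T$, the variable $r$ has no parent, and the only possible parent of $v$ is $r$. The parents of $y$, $z$ and $s$ lie in $\{v,s\}$, $\{v,s,y\}$ and $\{r,y,z\}$, respectively. Let $\alpha$ be the sources shared by $r$ and $v$, and let $\sigma$ be the sources of $r$ outside $\alpha,\beta,\gamma$. A representation in $G_T$ would satisfy (6), contradicting Result 6.

*Case 3: $v\ne y$ and $s\in\{y,z\}$.* Let $s'$ be the other member of $\{y,z\}$. All pairs in $T$ are adjacent, so $M(H_T)$ contains the uniform distribution on
$$0,\qquad 1_{\{r,s'\}},\qquad 1_{\{r,v,s\}}.$$
The three sets of leaders contain $\{r,s'\}$, $\{r,s\}$ and $\{v\}$. The union of any two contains $r$ and two other variables. Lemma 1 excludes this distribution from $M(G_T)$.

*Case 4: $v=y$.* Take the uniform distribution on
$$0,\qquad 1_{\{r,z\}},\qquad 1_{\{y,s\}}.$$
If $s=z$, it lies in $M(H_T)$ because $H_T$ is complete. Otherwise, generate $(X_r,X_y)$ along $r\to y$, and copy along $r\to z$ and $y\to s$. In both situations the sets of leaders contain $\{r,z\}$, $\{y,s\}$ and $\{r,y\}$. Lemma 1 applies as in Case 3. This proves the claim.

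By the claim, each earlier neighbour of $v$ other than $r$ is an earlier neighbour of $r$. Conversely, let $t$ be an earlier neighbour of $r$. By (O1) for $t$, it is a parent or spouse of $r$. If $t$ were not adjacent to $v$, Lemma 2 would put $v\to r$ in $H$, which is false.

Thus the parents of $v$ in $H$ are exactly $r$ and the parents of $r$ in $H$. Reverse $r\to v$ and move $v$ to the front of $S$. By (F2) the new DAG matches $G$, and the new ordering is topological for it. By the claim, all later neighbours of $v$ are its children, except for its spouse $r$. So $v$ satisfies (O1) and can be removed from $S$. The other variables of $S$ keep their order, which completes the induction. ∎

## S5 Derivation of Result 2

The whole of Section S4 applies to a diagram with $|V|\le4$, except at a step where $r$ fails (O1) and (S4) also fails. At such a step, some confounder has $r$ and at least two other children in $S$. Since (O1) fails, it omits a spouse $r'\in S$ of $r$.

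Hence $S=V$ has four elements, and the other three are all spouses of $r$. By Lemma 2 they are pairwise adjacent. So $H$ is complete and $G$ is untestable. It suffices to find a variable that satisfies (O1) when placed first. We can then move it to the front, take the complete DAG for the new ordering, and continue the induction.

Suppose that there is no such variable. Then no confounder has four children. If a confounder has three children, the omitted variable has no parent, because any parent would satisfy (O1) when placed first. In particular, both $r$ and $r'$ have no parents.

Consider a representation of four copies of one fair bit. Some change of a single source interchanges its two outcomes, so all parentless variables read that source. By the preceding paragraph there cannot be three or four of them. Thus $r$ and $r'$ are the only parentless variables. It follows that no source is read by $r$, $r'$ and a third variable.

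Since $r\leftrightarrow r'$, neither of them is a parent of both other variables, or it could be placed first. Choose $z,s\notin\{r,r'\}$, possibly equal, such that $z$ is not a child of $r$ and $s$ is not a child of $r'$. For the outcomes
$$0,\qquad 1_{\{r,z\}},\qquad 1_{\{r',s\}},$$
the sets of leaders contain $\{r,z\}$, $\{r',s\}$ and $\{r,r'\}$. The union of any two contains $r$, $r'$ and a third variable. By Lemma 1, $G$ is testable, a contradiction. ∎

## S6 Derivation of Results 3, 4 and 7

**Result 3.** If $G$ is untestable, all pairs are adjacent by Lemma 2, and Result 1 gives an admissible ordering. Condition (O1) then says that the rule can delete the variables in that order.

Conversely, a complete sequence of deletions shows that all pairs are adjacent and that (O1) holds. Condition (O2) is then vacuous. By Section S4.1 and (1), $M(G)$ is the model of a complete DAG.

A valid deletion order remains valid when restricted to any subset of the variables. So if one exists, the rule cannot get stuck, whichever choices are made. ∎

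**Result 4.** An accepted diagram has an admissible ordering. Conversely, suppose that $M(G)=M(H)$. By (F3), choose $H$ to contain the directed edges of $G$.

During pass 1, the set $T$ of unplaced variables contains all parents of its members. So $G$ and $G_T$ have the same d-separations within $T$. By (2), $M(G_T)=M(H_T)$. By (F2) and Lemma 2, the last member of $T$ in a topological ordering of $H$ is then a valid choice. Hence pass 1 does not reject.

Let $H'$ direct the adjacencies of $G$ according to the resulting ordering. It contains the directed edges of $G$, and the d-separations checked in pass 1 give $M(H)=M(G)\subseteq M(H')$. For a triple with exactly one nonadjacent pair, neither the collider model nor the noncollider model contains the other, as the two distributions in the proof of Lemma 2 show. By (2), $H$ and $H'$ therefore have the same colliders on such triples. By (F2), $M(H')=M(H)$.

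Pass 2 is now the construction of Section S4.2, started from $H'$, so it returns an admissible ordering. Pass 1 makes at most $|V|^2$ d-separation queries and the final check makes $|V|$. Each query takes polynomial time. ∎

**Result 7.** Necessity follows from (2). Under the stated conditions $H$ matches $G$. Sections S4.2 and S4.1, together with (1), then give $M(G)=I(G)=M(H)$.

For the last claim, let $G$ be diagram (e) and let $H$ be complete. Neither has a d-separation, and $G$ is testable by Result 6. Deleting $B$ or $E$ leaves a copy of diagram (d), which is untestable. After deleting $A$, $C$ or $D$, the rule of Result 3 removes the remaining variables in the order induced by $A,B,E,C,D$. Thus $M(G_T)=M(H_T)$ whenever $|T|\le4$. ∎
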